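\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\QH}{QH}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\La}{\Lambda}
\newcommand{\ssm}{\smallsetminus}

\begin{document}

\title[Positivity determines equivariant quantum cohomology]
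{Positivity determines the equivariant quantum cohomology of complete flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a semisimple group of simply laced type. We prove that every graded deformation of $H_T^*(G/B)$, with parameters of degree at least two and with Graham-positive structure constants, is a specialization of the equivariant quantum cohomology ring $\QH_T(G/B)$. No presentation, divisor axiom, or Poincar\'e duality is assumed. The statement fails for every group that is not simply laced, and its analogue in ordinary cohomology fails for $\SL_3$. For every flag variety $G/P$ of any Lie type, we also prove that the Schubert basis of $\QH_T(G/P)$ is the only homogeneous deformation of the classical basis with Graham-positive structure constants. These results answer the equivariant cohomology question of Buch and Wang.
\end{abstract}

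\maketitle

\section{Introduction}

This paper shows that the equivariant quantum cohomology ring of a complete flag variety of simply laced type can be recovered from its equivariant cohomology ring by requiring that the structure constants stay positive. The relations of the quantum ring and all of its Gromov-Witten invariants follow from this requirement, up to the choice of parameters. Some of our results hold for arbitrary flag varieties, so we set up the notation in that generality.

Let $G$ be a complex semisimple group, with a maximal torus, a Borel subgroup, and a parabolic subgroup $T\subset B\subset P$, and set $X=G/P$. We write $\Phi^+\subset\Phi$ for the positive roots and the roots, $\Delta=\{\al_1,\dots,\al_r\}$ for the simple roots, $\om_i$ for the fundamental weights, and $s_i$ for the simple reflections of the Weyl group $W$. The group $P$ corresponds to a subset $\Delta_P\subset\Delta$ and a subgroup $W_P\subset W$. The minimal representatives of $W/W_P$ form the set $W^P$. The equivariant classes $\si_w$ of the Schubert varieties $\overline{B^-wP/P}$, for $w\in W^P$, are a basis of $H_T^*(X)$ over
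\[
S=H_T^*(\mathrm{point};\Q)=\Q[\al_1,\dots,\al_r].
\]
We use complex degrees, so $\deg\al_i=1$ and $\deg\si_w=\ell(w)$.

An element $f\in S$ will be called \emph{positive}, written $f\succeq0$, if all of its coefficients as a polynomial in the simple roots are non-negative. Graham proved that the structure constants of $H_T^*(X)$ are positive \cite{graham}. The equivariant quantum cohomology ring $\QH_T(X)$ of Givental and Kim \cite{givental.kim,kim} has one parameter $q_i$ for each $\al_i\notin\Delta_P$. Its product
\[
\si_u\star\si_v=\sum_{w,d}N_{u,v}^{w,d}\,q^d\,\si_w
\]
is defined by the three point, genus zero equivariant Gromov-Witten invariants $N_{u,v}^{w,d}\in S$. These are positive by a theorem of Mihalcea \cite{mihalcea:pos}.

The idea that positivity might characterize the quantum product goes back to Fomin, Gelfand, and Postnikov \cite{fgp}. They conjectured that, once the presentation of the quantum ring of $\SL_n/B$ is given, positivity singles out the quantum Schubert polynomials. Fulton asked whether positivity determines the quantum cohomology of a Grassmannian. Buch and Wang \cite{buch.wang} proved that it does, up to rescaling $q$. They extended the conjecture of \cite{fgp} to all simply laced $G/P$, again with the ring given and only the basis unknown. They also asked for a characterization of equivariant quantum cohomology by properties of this kind. Later work has treated certain isotropic Grassmannians \cite{li.li} and the odd symplectic Grassmannian of lines \cite{shifler}.

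The known characterizations in general Lie type take a substantial part of the quantum structure as input. Mare \cite{mare} characterized the quantum product of $G/B$ by the quadratic Toda relation together with flatness of the Dubrovin connection. Mihalcea \cite{mihalcea:chev} showed that $\QH_T(G/P)$ is determined by its Chevalley formula.

Our main theorem needs no input of this kind. By a \emph{positive deformation} of $H_T^*(X)$ we mean a graded associative deformation of this ring and its Schubert basis, with any number of parameters $z_1,\dots,z_m$ of degrees at least two, whose structure constants are positive (Definition~\ref{defn:deform}).

\begin{thm}\label{thm:main}
Let $G$ be simply laced. Every positive deformation of $H_T^*(G/B)$ is obtained from $\QH_T(G/B)$, with its Schubert basis, by a unique substitution $q_i\mapsto f_i$, where each $f_i$ is a non-negative linear combination of the parameters of degree two.
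\end{thm}

Conversely, each such substitution gives a positive deformation by \cite{mihalcea:pos}. Thus $\QH_T(G/B)$ is the universal positive deformation of $H_T^*(G/B)$. In particular, positivity forces Kim's Toda presentation \cite{kim} and the quantum Chevalley formula \cite{fulton.woodward,mihalcea:chev}. Through Peterson's comparison formula \cite{woodward}, it determines the three point, genus zero Gromov-Witten invariants of every $G/P$ of simply laced type.

The hypotheses cannot be dropped. The conclusion is false for every $G$ that is not simply laced, because the Langlands dual group supplies a second positive deformation (Example~\ref{ex:dual}). The non-equivariant analogue is false for $\SL_3/B$ (Example~\ref{ex:fl3}). A parameter $z$ of degree one would allow the deformation $\al_i\mapsto\al_i+z$.

When the ring is given and only the basis is unknown, no restriction on $G$ or $P$ is needed. The next result is the equivariant form of the conjecture of Buch and Wang.

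\begin{thm}\label{thm:basis}
Let $X=G/P$ be any flag variety. Let $\{\tau_w : w\in W^P\}$ be an $S[q]$-basis of $\QH_T(X)$ such that $\tau_w$ is homogeneous and congruent to $\si_w$ modulo the parameters $q_i$. If the coefficient of $q^d\tau_w$ in $\tau_u\star\tau_v$ is positive for all $u,v,w,d$, then $\tau_w=\si_w$ for all $w$.
\end{thm}

Theorem~\ref{thm:main} does not carry over verbatim to partial flag varieties (Example~\ref{ex:partial}). We prove the following substitute. Its hypothesis on divisors is automatic when $X$ has Picard rank one.

\begin{thm}\label{thm:partial}
Let $G$ be simple and simply laced, and assume that $X=G/P$ is minuscule or of type A. Consider a positive deformation of $H_T^*(X)$ with the same parameters $q_i$ as $\QH_T(X)$. Assume that, for each $\al_i\notin\Delta_P$, multiplication by the divisor class $\si_{s_i}$ is undeformed modulo $q_i$. Then the deformation is obtained from $\QH_T(X)$ by a substitution $q_i\mapsto\la_iq_i$ with rational numbers $\la_i\ge0$.
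\end{thm}

The proof in \cite{buch.wang} rests on a property of the Seidel representation that fails for complete flags. Our method is different. The first term in which a positive deformation differs from quantum cohomology is a cocycle, and its coefficients are positive wherever the Gromov-Witten invariants vanish. Restriction to fixed points turns the cocycle identity into a vector-valued recursion on a Bruhat interval, in the spirit of the recursions in \cite{knutson.tao,mihalcea:chev}. The recursion carries positivity upwards to an element $u$, where it contradicts the fact that the inversions of $u$ lie in an open half-space. The element $u$ must avoid the terms of the quantum Chevalley formula, and its existence is where we use that $G$ is simply laced (Proposition~\ref{prop:avoid}). The remaining coefficients are removed by multiplying with the class of a point.

A non-negative deformation of ordinary cohomology need not lift to a positive equivariant one. Our theorems therefore do not imply the non-equivariant conjectures of \cite{fgp,buch.wang}. We also do not address the question about quantum $K$-theory in \cite{buch.wang}. It would be interesting to know whether Theorem~\ref{thm:partial} holds for all simply laced flag varieties.

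Section~\ref{sec:deform} introduces positive deformations, proves Theorems \ref{thm:basis} and \ref{thm:partial}, and gives the examples. Section~\ref{sec:complete} contains the proof of Theorem~\ref{thm:main}.

\section{Positive deformations}\label{sec:deform}

\subsection{Equivariant cohomology}

Set $H=H_T^*(X)$. Let $w_0$ be the longest element of $W^P$, so that $\si_{w_0}$ is the class of a point. We write $\xi|_v\in S$ for the restriction of $\xi\in H$ to the fixed point $vP$, with signs chosen so that $\si_{s_i}|_v=\om_i-v\om_i$. The following facts are standard, see \cite{anderson.fulton,billey}.

\begin{itemize}
\item[(H1)] A class is determined by its restrictions. The restriction $\si_w|_v$ is positive and non-zero if $w\le v$ in the Bruhat order, and it is zero otherwise.
\item[(H2)] For $\xi\in H$, the product $\xi\,\si_w$ is equal to $\xi|_w\,\si_w$ plus an $S$-linear combination of the classes $\si_x$ with $x>w$.
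\item[(H3)] For $\xi\in H$ and $\be\in\Phi$, the difference $\xi|_w-\xi|_{s_\be w}$ is divisible by $\be$.
\item[(H4)] We have $H=S\otimes_{S^W}S^{W_P}$. If $P=B$, then the classes $\si_{s_i}$ generate $H$ as an $S$-algebra.
\end{itemize}

We need two vanishing properties of Gromov-Witten invariants of degree $d\ne0$:
\begin{equation}\label{eq:vanish}
N_{u,v}^{x,d}=0\ \text{ if }\ \ell(x)\le\ell(u)-\deg q^d,
\qquad\text{and}\qquad
N_{u,v}^{w_0,d}=0 .
\end{equation}
The first is the Main Lemma of \cite{mihalcea:chev}. The second is the fundamental class axiom, since the Poincar\'e dual basis element of $\si_{w_0}$ is $1$.

For $X=G/B$ we have $\deg q_i=2$, and the equivariant quantum Chevalley formula \cite{fulton.woodward,mihalcea:chev} reads
\begin{equation}\label{eq:chev}
\si_{s_i}\star\si_w=\si_{s_i}|_w\,\si_w
+\sum_{\ga}\langle\om_i,\ga^\vee\rangle\,\si_{ws_\ga}
+\sum_{\ga}\langle\om_i,\ga^\vee\rangle\,q^{\ga^\vee}\si_{ws_\ga}.
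\end{equation}
The first sum is over $\ga\in\Phi^+$ with $\ell(ws_\ga)=\ell(w)+1$. The second is over $\ga\in\Phi^+$ with $\ell(ws_\ga)=\ell(w)+1-2\hgt(\ga^\vee)$, where $\hgt$ denotes height. The same references give the formula for $G/P$. It shows in particular that multiplication by $\si_{s_i}$ in $\QH_T(G/P)$ is undeformed modulo $q_i$.

\subsection{Deformations}

Let $\Q[z]=\Q[z_1,\dots,z_m]$ be a graded polynomial ring with $\deg z_j\ge2$ for all $j$.

\begin{defn}\label{defn:deform}
A \emph{deformation} of $H$ is a graded associative unital $S[z]$-algebra with an $S[z]$-basis $\{\tau_w : w\in W^P\}$, where $\tau_w$ is homogeneous of degree $\ell(w)$, such that $\tau_w\mapsto\si_w$ and $z_j\mapsto0$ define a homomorphism of $S$-algebras onto $H$. It is \emph{positive} if the coefficient of $z^d\tau_w$ in $\tau_u\tau_v$ is a positive element of $S$ for all $u,v,w,d$.
\end{defn}

This is the equivariant version of the definition in \cite{buch.wang}, except that the parameters are arbitrary. We identify $\tau_w$ with $\si_w$. A deformation is then a product on $H\otimes_\Q\Q[z]$ with unit $1$, of the form
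\[
\xi*\zeta=\sum_d\mu_d(\xi,\zeta)\,z^d\qquad(\xi,\zeta\in H),
\]
where $\mu_0$ is the cup product.

Every deformation is commutative. Indeed, if $K$ is the fraction field of $S$, then $H\otimes_SK$ has a basis of orthogonal idempotents by (H1). These lift to orthogonal idempotents for the product $*$ on $(H\otimes_SK)[[z]]$, and the lifts are a basis over $K[[z]]$.

A \emph{cocycle of weight $\de$} is a symmetric $S$-bilinear map $\phi:H\times H\to H$, homogeneous of degree $-\de$, such that $\phi(1,\xi)=0$ and
\begin{equation}\label{eq:cocycle}
\phi(\xi\zeta,\theta)+\phi(\xi,\zeta)\,\theta=\phi(\xi,\zeta\theta)+\xi\,\phi(\zeta,\theta)
\end{equation}
for all $\xi,\zeta,\theta\in H$. By \eqref{eq:cocycle}, the \emph{kernel} $\{\xi : \phi(\xi,H)=0\}$ of a cocycle is an $S$-subalgebra of $H$. If $m:H\to H$ is $S$-linear and homogeneous of degree $-\de<0$, then
\[
\partial m(\xi,\zeta)=m(\xi)\,\zeta+\xi\,m(\zeta)-m(\xi\zeta)
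\]
is a cocycle, called a \emph{coboundary}.

We will use the usual observation from deformation theory \cite{gerstenhaber}. Suppose that two deformations, with coefficients $\mu_d$ and $\mu'_d$, agree at all proper divisors of a monomial $z^d$. Then $\mu_d-\mu'_d$ is a cocycle of weight $\deg z^d$. This follows by subtracting the coefficients of $z^d$ in the two associativity laws.

\subsection{Changes of basis}

\begin{lemma}\label{lemma:cobound}
Let $\phi=\partial m$ be a coboundary of weight $\de>0$. Assume that the following coefficients are positive for all $w\in W^P$: that of $\si_x$ in $\phi(\si_w,\si_w)$ whenever $\ell(x)\le\ell(w)-\de$, and that of $\si_{w_0}$ in $\phi(\si_w,\si_{w_0})$. Then $m=0$.
\end{lemma}

\begin{proof}
Otherwise choose $w$ of maximal length such that $\eta=m(\si_w)\ne0$. Write $\eta=\sum\eta_x\si_x$, where $\eta_x\in S$ and $\ell(x)\le\ell(w)-\de$. By (H2) we have $m(\si_w^2)=\si_w|_w\,\eta$, so
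\[
\phi(\si_w,\si_w)=2\eta\,\si_w-\si_w|_w\,\eta .
\]
The first term involves only classes $\si_x$ with $x\ge w$. Hence $-\si_w|_w\,\eta_x\succeq0$ for all $x$.

For degree reasons $\si_{w_0}$ does not occur in $m(\si_{w_0})$, and $m(\si_{w_0})=0$ if $w\ne w_0$. The coefficient of $\si_{w_0}$ in $\phi(\si_w,\si_{w_0})$ is therefore $\eta|_{w_0}$ if $w\ne w_0$, and $2\eta|_{w_0}$ if $w=w_0$. It follows that
\[
\si_w|_w\,\eta|_{w_0}=\sum_x\big(\si_w|_w\,\eta_x\big)\,\si_x|_{w_0}
\]
is positive. Each term of the sum is the negative of a positive element, so all terms vanish. By (H1) we obtain $\eta=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
Write $\tau_w=\si_w+\sum_{d\ne0}q^dm_d(\si_w)$, where $m_d:H\to H$ is $S$-linear of degree $-\deg q^d$. Suppose that some $m_d$ is non-zero, and choose such a $q^d$ minimal under divisibility. The bases $\{\tau_w\}$ and $\{\si_w\}$ define two deformations of $H$. These agree at the proper divisors of $q^d$, and their coefficients at $q^d$ differ by $\partial m_d$. By \eqref{eq:vanish}, the coefficients of $\partial m_d$ listed in Lemma~\ref{lemma:cobound} are structure constants of the basis $\{\tau_w\}$. They are positive, so $m_d=0$, a contradiction.
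\end{proof}

\begin{lemma}\label{lemma:relations}
Let $X$ be as in Theorem~\ref{thm:partial}, and let $q^d\ne1$. Let $Z_d$ be the space of cocycles of weight $\de=\deg q^d$ whose kernel contains $\si_{s_i}$ for each $q_i$ that does not divide $q^d$. The coboundaries in $Z_d$ have codimension at most one. If $q^d$ is not a single variable, then all elements of $Z_d$ are coboundaries.
\end{lemma}

\begin{proof}
Let $J=\{\al_i : d_i>0\}$, let $Q\supset P$ be given by $\Delta_Q=\Delta_P\cup J$, and set $H'=H_T^*(G/Q)\subset H$. The divisor classes of $G/Q$ separate its fixed points, so they generate $H'\otimes_SK$. Since $H$ is torsion free, the kernel of any $\phi\in Z_d$ contains $H'$. Hence $H_\phi=H\oplus\epsilon H$, with $\epsilon^2=0$, $\deg\epsilon=\de$, and product $\xi\zeta+\epsilon\phi(\xi,\zeta)$, is a graded $H'$-algebra. If the projection $H_\phi\to H$ has a section as graded $H'$-algebras, then $\phi$ is a coboundary.

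Let $\Delta'$ be the union of the connected components of $\Delta_Q$ that meet $J$, and let $W'$ be its Weyl group. The rings $R'=\Q[\Delta']^{W'}$ and $R=\Q[\Delta']^{W'\cap W_P}$ are polynomial rings, and (H4) gives $H=H'\otimes_{R'}R$. Fix homogeneous free generators of $R$. Define a ring homomorphism $\psi:R\to H_\phi$ by sending each generator to its image in the summand $H$. For each basic invariant $I_k$ of $W'$ we have $\psi(I_k)=I_k+\epsilon\rho_k$, where $\rho_k\in H$ has degree $\deg I_k-\de$ and depends linearly on $\phi$. If all $\rho_k$ vanish, then $\psi$ induces the required section.

Each component $C$ of $\Delta'$ has exactly one basic invariant whose degree is the Coxeter number $h(C)$, and the others have smaller degree. It is therefore enough to show that $h(C)\le\de$, with equality only if $q^d$ is a single variable. If $X$ is minuscule, this holds because $\deg q$ is the Coxeter number of $G$. If $X=\Fl(n_1,\dots,n_k;\C^n)$, set $n_0=0$ and $n_{k+1}=n$. The parameter attached to $\al_{n_j}$ has degree $n_{j+1}-n_{j-1}$. A component with $C\cap J=\{\al_{n_a},\dots,\al_{n_b}\}$ satisfies
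\[
h(C)=n_{b+1}-n_{a-1}\le\sum_{j=a}^b(n_{j+1}-n_{j-1})\le\de ,
\]
and both inequalities are equalities only if $q^d$ is a single variable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partial}]
Let $\mu_d$ and $\mu'_d$ be the coefficients of the given deformation and of $\QH_T(X)$. First let $q^d=q_j$. Then $\mu_d$ and $\mu'_d$ both lie in $Z_d$. Let $\theta$ be the highest root of the component of $\Delta_P\cup\{\al_j\}$ containing $\al_j$, and let $w\in W^P$ represent $s_\theta$. By the quantum Chevalley formula \cite{fulton.woodward}, the product $\si_{s_j}\star\si_w$ contains the term $q_j$. Thus $\mu'_d\ne0$, and $\mu'_d$ is not a coboundary by \eqref{eq:vanish} and Lemma~\ref{lemma:cobound}. By Lemma~\ref{lemma:relations}, $\mu_d-\la_j\mu'_d$ is a coboundary for some $\la_j\in\Q$. It vanishes by \eqref{eq:vanish} and Lemma~\ref{lemma:cobound}, and positivity gives $\la_j\ge0$.

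Now compare the given deformation with the specialization $q_j\mapsto\la_jq_j$ of $\QH_T(X)$. If they differ, let $q^d$ be a minimal monomial at which they do. It is not a single variable, and the difference at $q^d$ lies in $Z_d$. This difference is a coboundary by Lemma~\ref{lemma:relations}, so it is zero by \eqref{eq:vanish} and Lemma~\ref{lemma:cobound}.
\end{proof}

\subsection{Examples}

The following examples mark the limits of Theorem~\ref{thm:main}.

\begin{example}\label{ex:dual}
Assume that $G$ is not simply laced, and let $G^\vee$ be the Langlands dual group. Use a rational invariant inner product to write $\al^\vee=2\al/(\al,\al)$. This identifies the coefficient rings of the two groups and their positive elements. Billey's formula \cite{billey} gives $\si^\vee_w|_v=\kappa_w\,\si_w|_v$, where $\kappa_w$ is the product of the numbers $2/(\al_i,\al_i)$ over a reduced word for $w$. Therefore the equivariant quantum ring of $G^\vee/B^\vee$, with the basis $\tau_w=\kappa_w^{-1}\si_w^\vee$, is a positive deformation of $H_T^*(G/B)$.

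Let $\al$ and $\be$ be adjacent simple roots, with $\al$ long and $\be$ short, and set $\ga=s_\al(\be)=\al+\be$. Then $\ell(s_\ga)=3$, $\hgt(\ga)=2$, and $\hgt(\ga^\vee)\ge3$. By \eqref{eq:chev}, $\tau_{w_0s_\ga}$ occurs in $\tau_{s_\al}\tau_{w_0}$, while $\si_{w_0s_\ga}$ does not occur in $\si_{s_\al}\star\si_{w_0}$. So this deformation is not a specialization of $\QH_T(G/B)$.
\end{example}

\begin{example}\label{ex:fl3}
Consider the ordinary cohomology of $\SL_3/B$, with one parameter $z$ of degree two. Denote the basis elements indexed by $s_1$, $s_2$, $s_2s_1$, $s_1s_2$, $w_0$ by $x,y,u,v,t$. Let $a,b,c$ be rational multiples of $z$, and set $\kappa=ab-ac-bc$. The identities
\begin{align*}
x^2&=u+a, & xy&=u+v, & xu&=cx+(a-c)y,\\
xv&=t+cy, & xt&=av+\kappa, & u^2&=(a-c)v+ac,\\
uv&=c(u+v)+\kappa, & ut&=\kappa x+acy, & t^2&=\kappa(u+v)+c^2(a+b),
\end{align*}
together with their images under $(x,u,a)\leftrightarrow(y,v,b)$, define a deformation. To verify this, one checks that the operators of multiplication by $x$ and $y$ commute. The other products then follow from $u=x^2-a$, $v=y^2-b$, and $t=xv-cy$.

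At $z=1$, the structure constants are non-negative exactly when $0\le c\le\min(a,b)$ and $ab\ge c(a+b)$. The specializations of quantum cohomology are the members with $c=0$. Thus $a=b=2z$ and $c=z$ give a deformation with non-negative integer structure constants that is not a specialization of quantum cohomology.
\end{example}

\begin{example}\label{ex:partial}
Let $X=\Fl(1,2;\C^4)$, so that $\deg q_1=2$ and $\deg q_2=3$. With $\deg z=2$, form the ring
\[
\QH_T(X)[z]\,/\,\langle q_1,\ q_2-z\,\si_{s_1}\rangle .
\]
Multiplication by $\si_{s_1}$ is undeformed modulo $q_1$. Hence this ring is free over $S[z]$ on the Schubert classes, and it is a positive deformation. Since $\si_{s_2}\star\si_{s_3s_2}$ contains the term $q_2$, the product $\tau_{s_2}\tau_{s_3s_2}$ contains $z\,\tau_{s_1}$. But $\si_{s_1}$ does not occur in $\si_{s_2}\star\si_{s_3s_2}$, so the deformation does not arise by substituting elements of $S[z]$ for $q_1$ and $q_2$. After renaming $z$ as $q_1$, we see that the hypothesis on divisors in Theorem~\ref{thm:partial} is needed.
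\end{example}

\section{Complete flag varieties}\label{sec:complete}

In this section $G$ is simply laced and $X=G/B$. Let $V$ be the real span of $\Phi$, with the invariant inner product for which all roots satisfy $(\ga,\ga)=2$. We identify roots with coroots and extend $\hgt$ to a linear function on $V$. For distinct positive roots $\be$ and $\ga$, we have $(\be,\ga)\in\{-1,0,1\}$, and $\ga-\be$ is a root exactly when $(\be,\ga)=1$.

\subsection{Bruhat intervals}

We write $y\lessdot x$ if $x$ covers $y$ in the Bruhat order. The \emph{label} of this cover is the positive root $\ga=\ga(y,x)$ with $x=ys_\ga$. It satisfies $y\ga>0$ and $x\ga<0$. The \emph{atoms} of an interval $[x,w]$ are its elements that cover $x$, and the \emph{coatoms} are its elements covered by $w$. Recall from \cite{bjorner.brenti} that an interval of length two has exactly two middle elements, and that each coset $wW_J$, for $J\subset\Delta$, is an interval isomorphic to $W_J$.

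For $g\in W$ set $M(g)=(g-1)V$. Then $M(gg')\subset M(g)+M(g')$ and $\dim M(g)\equiv\ell(g)$ modulo $2$. The dimension is one exactly when $g$ is a reflection. If $\be$ and $\ga$ are distinct positive roots, then $M(s_\be s_\ga)$ is their span.

The first two lemmas are variants of known facts, see \cite{dyer}. We include the short proofs. For a subspace $U\subset V$, let $\ell_U(x)$ be the number of roots $\be\in\Phi^+\cap U$ with $x\be<0$. Thus $\ell_V=\ell$.

\begin{lemma}\label{lemma:length}
Let $\ga\in\Phi^+\cap U$ satisfy $x\ga>0$. Then $\ell_U(xs_\ga)-\ell_U(x)=1+2t$, where $t$ is the number of unordered pairs $\{\be,\be'\}\subset\Phi^+\cap U$ with $\be+\be'=\ga$, $x\be>0$, and $x\be'>0$.
\end{lemma}

\begin{proof}
The roots of $\Phi^+\cap U$ made negative by $s_\ga$ are $\ga$ and the members of the pairs $\{\be,\be'\}$ with sum $\ga$. The other roots of $\Phi^+\cap U$ are permuted by $s_\ga$, so they contribute nothing to the difference. The root $\ga$ contributes $1$. For a pair we have $s_\ga\be=-\be'$, and $x\be$ and $x\be'$ are not both negative. The pair therefore contributes $2$ if both are positive, and $0$ otherwise.
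\end{proof}

\begin{lemma}\label{lemma:span}
Let $x<w$. Assume that $U$ contains $\ga(x,u)$ for all atoms $u$ of $[x,w]$, or that it contains $\ga(u,w)$ for all coatoms $u$. Then $U$ contains the labels of all covers in $[x,w]$, and $\ell(w)-\ell(x)\le|\Phi^+\cap U|$. In particular, $\ell(w)-\ell(x)\le3$ if $\dim U\le2$, and $\ell(w)-\ell(x)\le6$ if $\dim U\le3$.
\end{lemma}

\begin{proof}
Let $[y,v]$ have length two, with middle elements $v_1$ and $v_2$. The labels $\ga(y,v_1)$, $\ga(y,v_2)$ span the plane $M(v_1^{-1}v_2)$, and so do $\ga(v_1,v)$, $\ga(v_2,v)$. The first claim follows by induction from the bottom or from the top of the interval. By Lemma~\ref{lemma:length}, $\ell_U$ then increases strictly along a maximal chain of $[x,w]$, which gives the bound. Finally, a simply laced root system has at most $3$ positive roots in rank two and at most $6$ in rank three.
\end{proof}

\begin{lemma}\label{lemma:reflect}
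Let $x=ws_\ga$, with $\ga\in\Phi^+$ and $\ell(w)-\ell(x)\ge3$. There is an atom $u$ of $[x,w]$ with the following properties.
\begin{itemize}
\item[(a)] If $y\lessdot u$ and $w^{-1}y$ is a reflection, then $y=x$.
\item[(b)] If $a\in V$ is strictly dominant, then $u^{-1}a-w^{-1}a$ is not a multiple of $\ga(x,u)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Psi=\{\be\in\Phi^+ : x\be>0\}$. By Lemma~\ref{lemma:length} we can write $\ga=\be+\be'$ with $\be,\be'\in\Psi$. Do so with $\hgt(\be)$ minimal. Suppose that $\be=\be_1+\be_2$ with $\be_1,\be_2\in\Psi$. Since $(\ga,\be)=1$, we may assume $(\ga,\be_1)=1$. Then $\ga-\be_1=\be_2+\be'$ is a root and lies in $\Psi$, contrary to minimality. Lemma~\ref{lemma:length} now shows that $u=xs_\be$ covers $x$. We have
\[
w=us_{\be'}s_\be,\qquad u\be'=x\ga>0,\qquad us_{\be'}\be=u\ga=x\be'>0 ,
\]
so $u<us_{\be'}<w$.

Let $y$ be as in (a), and set $\theta=\ga(y,u)$. Then $u^{-1}w=s_{\be'}s_\be$ is the product of $s_\theta$ and another reflection. So $\theta$ lies in the span of $\be$ and $\be'$, that is, $\theta\in\{\be,\be',\ga\}$. Since $u\theta<0$, we get $\theta=\be$ and $y=x$. For (b), note that $u^{-1}a-w^{-1}a$ is congruent to $(a,u\be')\be'\ne0$ modulo $\R\be$.
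\end{proof}

For $w\in W$ and $\de\ge2$, define
\[
E_\de(w)=\{ws_\ga : \ga\in\Phi^+,\ 2\hgt(\ga)=\de,\ \ell(ws_\ga)=\ell(w)+1-\de\}.
\]
This set indexes the quantum terms of \eqref{eq:chev} with $\deg q^\ga=\de$. It is empty if $\de$ is odd. When $w$ is fixed, we call $\ell(w)-\ell(x)$ the \emph{colength} of $x$.

\begin{prop}\label{prop:avoid}
Let $\de\ge3$. Let $y<w$ have colength at least $\de-1$, and assume that $y\notin E_\de(w)$. Then there is an element $u\in[y,w]$ of colength $\de-2$ that covers no element of $E_\de(w)$.
\end{prop}

\begin{proof}
We may assume that $\de=2k\ge4$. Write $E=E_\de(w)$.

We first find $x\in[y,w]$ of colength $2k-1$ with $x\notin E$. If $y$ has colength $2k-1$, take $x=y$. Otherwise choose $y'\in[y,w]$ of colength $2k$. If every atom of $[y',w]$ belonged to $E$, then $M(w^{-1}y')$ would be a plane containing the labels of all covers of $y'$ in this interval. This contradicts Lemma~\ref{lemma:span}, so some atom can serve as $x$.

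It remains to find an atom of $[x,w]$ that covers no element of $E$. If $w^{-1}x$ is a reflection, this is done by Lemma~\ref{lemma:reflect}(a). Assume that $w^{-1}x$ is not a reflection, so that $U=M(w^{-1}x)$ has dimension at least three. Suppose that every atom $u$ of $[x,w]$ covers an element of $E$. Then $w^{-1}u$ is a product of two reflections, and
\[
U\subset M(w^{-1}u)+\R\,\ga(x,u).
\]
The right side has dimension at most three. Hence $\dim U=3$ and $\ga(x,u)\in U$ for every atom $u$. By Lemma~\ref{lemma:span}, all labels of $[x,w]$ lie in $U$, and $2k-1\le6$.

Thus $k$ is $2$ or $3$, and a root $\ga$ of height $k$ is the sum of the simple roots in a subdiagram $J$ of type A$_k$. If an atom $u$ covers $ws_\ga\in E$, then $[u,w]\subset[ws_\ga,w]\subset wW_J$.

Suppose that $k=3$. The interval $[u,w]$ has length four, so its labels span a space of dimension at least three. This space lies in $U$ and in the span of $J$. Therefore $U$ is the span of $J$. It follows that $x\in wW_J$ and that $\ga$ is the same for all atoms. Let $v$ be the minimal element of $wW_J$, and number $J$ as $\al_1,\al_2,\al_3$ along the diagram. The coset contains the two distinct elements $x$ and $ws_\ga$ of colength five, so $w$ must be its maximal element. Then $ws_\ga=vs_2$, and $x$ is $vs_1$ or $vs_3$. But the atom $vs_1s_3$ of $[x,w]$ does not cover $vs_2$, a contradiction.

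Suppose that $k=2$, and let $D=\{\al_i : ws_i<w\}$. Now $w$ is maximal in each of the cosets $wW_J$ above. So every atom has the form $ws_is_j$ with adjacent roots $\al_i,\al_j\in D$. Every coatom lies above an atom, and so has the form $ws_i$ with $\al_i\in D$. Lemma~\ref{lemma:span} gives $x\in wW_D$. As $w$ is maximal in this coset, we have $x=wg$ with $g\in W_D$ of length three. Since $g$ is not a reflection, it is a product of three distinct simple reflections. Two of these, say $s_i$ and $s_j$, commute, because Dynkin diagrams contain no triangles. Then $ws_is_j$ is an atom of $[x,w]$ that does not have the required form, a contradiction.
\end{proof}

\subsection{Multiplication by divisors}

Let $\phi$ be a cocycle of weight $\de\ge2$. Abbreviate $\si_i=\si_{s_i}$, define $\La_i(\xi)=\phi(\si_i,\xi)$, and write
\[
\La_i(\si_w)=\sum_{x\in W}c_i(x,w)\,\si_x .
\]
The coefficient $c_i(x,w)\in S$ has degree $\ell(w)-\ell(x)+1-\de$. In particular,
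\begin{equation}\label{eq:degree}
c_i(x,w)=0\quad\text{if}\quad\ell(w)-\ell(x)\le\de-2 .
\end{equation}
Let $\nu(\xi)\in S$ be the coefficient of $\si_{w_0}$ in $\phi(\xi,\si_{w_0})$.

Fix a vector $a\in V$ such that the real numbers $(\al_i,a)$ are positive and algebraically independent over $\Q$. Evaluation at $a$ embeds $S$ in $\R$, and we regard elements of $S$ as real numbers in this way. Each class $\xi\in H$ becomes a real function $\xi(v)=\xi|_v$ on $W$. By (H1), we have $\si_x(v)>0$ if $x\le v$, and $\si_x(v)=0$ otherwise. If $Y\subset W$ is a lower set for the Bruhat order, then the classes $\si_x$ with $x\in Y$ restrict to a basis of the real functions on $Y$, and the other Schubert classes restrict to zero.

Define vectors in $V$ by
\[
c(x,w)=\sum_ic_i(x,w)\,\al_i
\qquad\text{and}\qquad
p(x,w)=x^{-1}a-w^{-1}a .
\]
The coefficient of $\al_i$ in $p(x,w)$ is $\si_i(w)-\si_i(x)$, and $p(x,w)\ne0$ for $x\ne w$. For a cover $x\lessdot w$ with label $\ga$ we have $p(x,w)=(a,x\ga)\ga$. Summing along a chain shows that $\hgt p(x,w)>0$ whenever $x<w$.

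\begin{lemma}\label{lemma:eta}
Let $w\in W$, and let $Y\subset W$ be a lower set such that $c(x,w')=0$ whenever $x\in Y$ and $w\lessdot w'$. Then there is a real function $\eta$ on $Y\ssm\{w\}$ such that
\[
\La_i(\si_w)(v)=\big(\si_i(w)-\si_i(v)\big)\,\eta(v)
\]
for all $i$ and all $v\in Y\ssm\{w\}$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:cocycle}, applied to $(\si_i,\si_j,\si_w)$, shows that $\La_i(\si_j\si_w)+\si_i\La_j(\si_w)$ is symmetric in $i$ and $j$. By the classical Chevalley formula and the hypothesis, $\La_i(\si_j\si_w)$ agrees with $\si_j(w)\La_i(\si_w)$ on $Y$. Therefore
\[
\big(\si_j(w)-\si_j(v)\big)\,\La_i(\si_w)(v)=\big(\si_i(w)-\si_i(v)\big)\,\La_j(\si_w)(v)
\]
for $v\in Y$. For $v\ne w$, this says that $\sum_i\La_i(\si_w)(v)\,\al_i$ is a multiple of the non-zero vector $p(v,w)$.
\end{proof}

\begin{lemma}\label{lemma:point}
Assume that $\La_i(\si_{w_0})=0$ for all $i$, that $\nu(\si_w)\ge0$ for all $w$, and that $c_i(x,w)\ge0$ whenever $ws_i>w$. Then $\La_i(\si_w)=0$ for every pair $(i,w)$ such that $c_i(x,w)\ge0$ for all $x$.
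\end{lemma}

\begin{proof}
Apply \eqref{eq:cocycle} to $(\si_w,\si_i,\si_{w_0})$ and take the coefficient of $\si_{w_0}$. Since $\La_i(\si_{w_0})=0$, we obtain
\begin{equation}\label{eq:point}
\nu(\si_i\si_w)+\sum_xc_i(x,w)\,\si_x(w_0)=\si_i(w_0)\,\nu(\si_w).
\end{equation}
Suppose that $\nu(\si_w)=0$ and $ws_i>w$. The class $\si_i\si_w$ is a non-negative combination of Schubert classes in which $\si_{ws_i}$ occurs. All contributions to the left side of \eqref{eq:point} are non-negative, so $\nu(\si_{ws_i})=0$. Since $\nu(1)=0$, induction on length gives $\nu=0$. The lemma now follows from \eqref{eq:point}, because $\si_x(w_0)>0$ for all $x$.
\end{proof}

\subsection{Main results}

Theorem~\ref{thm:main} is a consequence of the following rigidity statement for cocycles.

\begin{thm}\label{thm:rigid}
Let $\phi$ be a cocycle of weight $\de\ge2$ on $H_T^*(G/B)$, where $G$ is simply laced. Assume that
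\begin{itemize}
\item[(1)] $c_i(x,w)\ge0$, except possibly when $x=ws_\ga\in E_\de(w)$ and $(\om_i,\ga)\ne0$;
\item[(2)] $\nu(\si_w)\ge0$ for all $w$;
\item[(3)] $c_i(w_0s_i,w_0)=0$ for all $i$.
\end{itemize}
Then $\phi=0$.
\end{thm}

\begin{proof}
The kernel of $\phi$ is a subalgebra, so by (H4) it suffices to show that $\La_i=0$ for all $i$.

\smallskip
\emph{The case $\de\ge3$.} We claim that $c(x,w)=0$ whenever $x\le w$. If not, choose $w$ of maximal length for which this fails. Lemma~\ref{lemma:eta} applies with $Y=\{x : x\le w\}$. On the lower set $Y\ssm\{w\}$, expand $\eta=\sum_{x<w}\eta_x\si_x$ with $\eta_x\in\R$. Comparing coefficients in $\La_i(\si_w)=(\si_i(w)-\si_i)\,\eta$ by means of the Chevalley formula, we obtain the recursion
\begin{equation}\label{eq:rec}
\eta_x\,p(x,w)=c(x,w)+\sum_{y\lessdot x}\eta_y\,\ga(y,x)\qquad\text{for all }x<w .
\end{equation}

Let $u<w$ be any element of colength $\de-2$ that covers no element of $E_\de(w)$. Then no element of $E_\de(w)$ lies below $u$. By (1), $c(x,w)$ is a non-negative combination of simple roots for all $x\le u$. Taking heights in \eqref{eq:rec}, we find by induction that $\eta_x\ge0$ for all $x\le u$. We also see that if $x\le u$ and $\eta_x=0$, then $c(x,w)=0$ and $\eta_y=0$ for all $y\lessdot x$.

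By \eqref{eq:degree} we have $c(u,w)=0$. The inner product of \eqref{eq:rec} for $x=u$ with the vector $u^{-1}a$ therefore gives
\[
\eta_u\,\big((a,a)-(u^{-1}a,w^{-1}a)\big)=\sum_{y\lessdot u}\eta_y\,\big(a,\,u\ga(y,u)\big).
\]
The factor multiplying $\eta_u$ is strictly positive, since $u^{-1}a$ and $w^{-1}a$ are distinct vectors of the same length as $a$. The right side is at most zero, since each $u\ga(y,u)$ is a negative root. Hence $\eta_u=0$, and it follows that $\eta_x=0$ and $c(x,w)=0$ for all $x\le u$.

By Proposition~\ref{prop:avoid}, we conclude that $\eta_y=0$ and $c(y,w)=0$ for every $y<w$ of colength at least $\de-1$ that is not in $E_\de(w)$.

Now let $x\in E_\de(w)$, so that $\de\ge4$, and choose $u$ as in Lemma~\ref{lemma:reflect}. By part (a) of that lemma and the previous paragraph, equation \eqref{eq:rec} at $u$ reduces to
\[
\eta_u\,p(u,w)=\eta_x\,\ga(x,u).
\]
Part (b) forces $\eta_x=0$. Equation \eqref{eq:rec} at $x$ then gives $c(x,w)=0$. Together with \eqref{eq:degree}, this shows that $c(x,w)=0$ for all $x\le w$, which contradicts the choice of $w$ and proves the claim.

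The claim implies that $\La_i(\si_{w_0})=0$ for all $i$. All exceptions in (1) have $x<w$, so it also implies that every coefficient $c_i(x,w)$ is non-negative. Lemma~\ref{lemma:point} now gives $\La_i=0$ for all $i$.

\smallskip
\emph{The case $\de=2$.} Here (1) says that $c_i(x,w)\ge0$ unless $x=ws_i<w$. Suppose that $\xi=\La_j(\si_w)\ne0$ for some $j$ and $w$, and choose such a pair with $\ell(w)$ maximal. Let $D=\{\al_i : ws_i<w\}$. We have $\La_i(\si_w)=0$ for all $\al_i\notin D$. This is vacuous if $w=w_0$, and otherwise it follows from Lemma~\ref{lemma:point}. In particular, $\al_j\in D$.

Apply Lemma~\ref{lemma:eta} with $Y=W$. If $v\notin wW_D$, then $v\om_i\ne w\om_i$ for some $\al_i\notin D$. By the choice of $a$ we have $\si_i(v)\ne\si_i(w)$, so $\eta(v)=0$. Thus $\xi$ vanishes outside the coset $wW_D$, whose maximal element is $w$. The elements $x\le w$ outside this coset form a lower set, and hence $c_j(x,w)=0$ for all of them.

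For $\al_i\in D\ssm\{\al_j\}$ we have $\si_j(ws_i)=\si_j(w)$, so Lemma~\ref{lemma:eta} gives
\[
0=\xi(ws_i)=\sum_{x\le ws_i}c_j(x,w)\,\si_x(ws_i).
\]
Since $ws_j\not\le ws_i$, all terms are non-negative. Therefore $c_j(x,w)=0$ for all $x\le ws_i$. Every element of $wW_D$ other than $w$ and $ws_j$ lies below such an element $ws_i$, and $c_j(w,w)=0$ by \eqref{eq:degree}. We conclude that $\xi$ agrees with $c_j(ws_j,w)\,\si_{ws_j}$ on $wW_D$.

It follows that $\xi$ vanishes at all fixed points except $w$ and $ws_j$, and that $c_j(ws_j,w)\ne0$. By (3) we have $w\ne w_0$. So $\xi|_w$ is a non-zero polynomial of degree $\ell(w)-1\le|\Phi^+|-2$. On the other hand, (H3) shows that it is divisible by each of the $|\Phi^+|-1$ positive roots $\be$ with $s_\be w\ne ws_j$. This contradiction finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given a positive deformation, let $f_i\in S[z]$ be the coefficient of $\tau_{w_0s_i}$ in $\tau_{s_i}\tau_{w_0}$. It has degree two and vanishes at $z=0$. It is therefore a non-negative rational combination of the parameters of degree two. The corresponding coefficient in $\QH_T(X)$ is $q_i$, so $q_i\mapsto f_i$ is the only possible substitution.

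Let $\mu_d$ be the coefficients of the given deformation, and let $\mu'_d$ be those of the specialization of $\QH_T(X)$ by this substitution. If they differ, choose $z^d$ minimal under divisibility with $\phi=\mu_d-\mu'_d\ne0$. Then $\phi$ is a cocycle of weight $\de=\deg z^d\ge2$.

By \eqref{eq:chev}, the class $\si_x$ occurs in $\mu'_d(\si_i,\si_w)$ only if $x=ws_\ga\in E_\de(w)$ and $(\om_i,\ga)\ne0$. By \eqref{eq:vanish}, $\si_{w_0}$ does not occur in $\mu'_d(\si_w,\si_{w_0})$. Since the coefficients of $\mu_d$ are positive, conditions (1) and (2) of Theorem~\ref{thm:rigid} hold. Condition (3) holds by the choice of the $f_i$. Hence $\phi=0$, a contradiction.
\end{proof}

\begin{cor}
If $G$ is simply laced, then $\QH_T(G/B)$ is the only positive deformation of $H_T^*(G/B)$ with parameters $q_1,\dots,q_r$ of degree two in which the coefficient of $1$ in $\tau_{s_i}^2$ is $q_i$ for each $i$.
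\end{cor}

\begin{proof}
By Theorem~\ref{thm:main} and \eqref{eq:chev}, this coefficient is $f_i$.
\end{proof}

\begin{remark}
The proof uses the positivity of only two families of structure constants: those of products with a divisor class, and the coefficients of $\tau_{w_0}$ in the products $\tau_w\tau_{w_0}$. Moreover, it is enough that their coefficients at each monomial $z^d$ be non-negative at the single point $a$ of the dominant chamber.
\end{remark}

\end{document}
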